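# Flat lines and the canonical bundle of Hermitian manifolds with nonpositive holomorphic sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact complex manifold with a Hermitian metric of nonpositive Chern holomorphic sectional curvature. We assume neither that $X$ is Kähler nor that it is hyperbolic. We give a necessary and sufficient condition for $K_X$ to be ample in terms of the flat entire curves in $X$. We deduce that $K_X$ is ample unless the largest holomorphic sectional curvature vanishes to fourth order at almost every point of such a curve.

## 1. Introduction

Let $(X,h)$ be a compact connected Hermitian manifold of dimension $n$. We regard its Chern holomorphic sectional curvature $H$ as a function on the unit sphere bundle $SX$, and put
$$\kappa(x)=-\max_{S_xX}H .$$
The curvature is *quasi-negative* if $\kappa\ge0$ and $\kappa\not\equiv0$.

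Extending [WY, TY, DT], Yang and Zheng [YZ, Theorems 1.7 and 1.8] proved the following for $X$ admitting a Kähler metric: $K_X$ is nef if $h$ has nonpositive real bisectional curvature, and ample if that curvature is quasi-negative. These curvature conditions are stronger than the corresponding conditions on $H$. They asked for the Kähler hypothesis to be removed, and conjectured that quasi-negativity of $H$ alone implies ampleness [YZ, Conjecture 1.1(b)].

The best previous results that I know are of two kinds.

* **With a Kähler hypothesis.** Tang [Ta] proved that $H\le0$ implies that $K_X$ is nef. Wan [Wa] proved that quasi-negativity of $H$ implies that $K_X$ is ample, also for $X$ in Fujiki's class $\mathcal C$.
* **Without entire curves.** OpenAI [OA] proved that compact hyperbolic Kähler manifolds have ample canonical bundle. Li–Sun–Wang–Zhou [LSWZ] and Qin–Tian [QT] removed the Kähler hypothesis. This settles the case where $H<0$ everywhere.

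We need neither hypothesis. Suppose $H\le0$. At a zero $v\in S_xX$ of $H$, the Hessian of $H$ is well defined and negative semidefinite. Call $v$ **degenerate** if the kernel of this Hessian projects onto the whole real tangent space of $X$ at $x$. In that case $x$ lies in
$$\Sigma=\{x\in X:\ \kappa(y)=O(\operatorname{dist}(x,y)^4)\text{ as }y\to x\}.$$
Indeed, along a local section of $SX$ tangent to the kernel, $H$ is nonpositive with zero 2-jet, so its 3-jet vanishes too.

**Theorem A.** *Let $(X,h)$ be a compact Hermitian manifold with $H\le0$.*

1. *If $\Sigma$ is empty, or merely has two-dimensional Hausdorff measure zero, then $K_X$ is ample. The same holds if $H$ has no degenerate zero.*
2. *Suppose some holomorphic line bundle has a smooth semipositive curvature form that is positive on every degenerate zero of $H$. Then $X$ is projective and $K_X$ is nef. If $H$ is also quasi-negative, then $K_X$ is ample.*

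For example, suppose $H$ is Morse–Bott along its zero set. At a degenerate zero, the projection of the zero set to $X$ is a submersion. So *either $K_X$ is ample, or $\kappa$ vanishes on a nonempty open set*. Section 7 shows that $\Sigma=\emptyset$ does not imply hyperbolicity.

Theorem A follows from two results that hold for every metric with $H\le0$. A **flat line** is a holomorphic map $\gamma:\mathbb C\to X$ with $|\gamma'|\equiv1$. Flat lines form a compact space $\mathcal F$ on which $\mathbb C$ acts by translation. Let $\mathcal M$ be the possibly empty set of invariant probability measures on $\mathcal F$. For a real $(1,1)$-form $\beta$, viewed as a Hermitian form, and $\mu\in\mathcal M$, put
$$\beta\cdot\mu=\int_{\mathcal F}\beta(\gamma'(0))\,d\mu(\gamma).$$
Let $\theta=i\partial\bar\partial\log\det h$ be the curvature form of $K_X$.

**Theorem B.** *Assume $H\le0$. Let $L$ be a line bundle, possibly trivial, with smooth curvature form $\chi\ge0$. Then $K_X\otimes L$ is ample if and only if $(\theta+\chi)\cdot\mu>0$ for every $\mu\in\mathcal M$.*

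**Theorem C.** *Assume $H\le0$ and let $\mu\in\mathcal M$. Then $\theta\cdot\mu\ge0$. If equality holds, then $\gamma'(0)$ is a degenerate zero of $H$ for $\mu$-almost every $\gamma$.*

I do not prove the full conjecture of Yang and Zheng. Theorem A does not supersede Wan's theorem, which is used for its last assertion. The results show that any counterexample must contain a flat line that is degenerate at almost every point.

**Method and credit.** The idea of varying an extremal disc along a frame that is unitary on the boundary comes from [OA]. The passage from a disc inequality to bigness, through envelopes, Monge–Ampère equations and Morse inequalities, follows [OA, LSWZ, QT]. Those proofs use the derivative bound given by hyperbolicity, which fails here. Sections 3–5 replace it by an area estimate, a different boundary penalty and a recentring argument. Theorem C is proved separately in Section 6.

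## 2. Notation and tools

From now on $H\le0$. Write $\omega$ for the form of $h$, and $\Theta$ and $\operatorname{Tor}$ for its Chern curvature and torsion. On $\mathbb C$ put
$$\partial=\partial_z,\qquad \Delta=\partial\bar\partial,\qquad dA=dx\,dy/\pi,\qquad G=\log|z|^{-2}.$$
Let $\oint$ denote the mean over the unit circle, with associated norms $\|\cdot\|_p$. Jensen's formula reads $\int_{\mathbb D}G\,\Delta u\,dA=\oint u-u(0)$.

A *disc* is a smooth map $f:\overline{\mathbb D}\to X$ that is holomorphic in $\mathbb D$. Put
$$T_\alpha(f)=\int_{\mathbb D}G\,\alpha(f')\,dA,\qquad T=T_\omega,\qquad \ell(f)=\log\Big(e+\oint|f'|^4\Big)\ge1 .$$
With $\nabla=\nabla_z$, Bochner's formula gives
$$\Delta|f'|^2=|\nabla f'|^2-H|f'|^4\ge|\nabla f'|^2. \tag{2.1}$$
Hence $|f'(0)|^2\le T\le e^{\ell/2}$, and $X$ has no rational curves. Flat lines satisfy $\nabla\gamma'=0$ and $H(\gamma')=0$.

We use the following published results.

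* **(T1)** [PS, Theorem 8.1.1] A Hermitian holomorphic bundle on a closed disc, smooth up to the boundary, has a holomorphic frame that is smooth up to the boundary and orthonormal there. The frame is unique up to a constant unitary matrix and depends continuously on the data.
* **(T2)** [Fo, Theorem 1.2] Let $f:\overline{\mathbb D}\to X$ be continuous, and holomorphic in $\mathbb D$. A neighbourhood of its graph in $\mathbb C\times X$ is biholomorphic, over $\mathbb C$, to an open subset of $\mathbb C\times\mathbb C^n$.
* **(T3)** [Ro] For a continuous function $\varphi$ on a connected complex manifold, $y\mapsto\inf_{f(0)=y}\oint\varphi\circ f$ is plurisubharmonic or identically $-\infty$.
* **(T4)** [D2, Corollary 6.4], [Ch] Let $\beta$ be a smooth closed real $(1,1)$-form with $\beta+i\partial\bar\partial v\ge0$ for some bounded $v$. For each $t>0$ there is a smooth $u$ with $g=\beta+t\omega+i\partial\bar\partial u>0$ and $g^n=e^u\omega^n$.
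* **(T5)** [D1] Let $\alpha$ be a curvature form of a line bundle on $X$. If $\alpha^n$ has positive integral over the set where $\alpha$ has at most one negative eigenvalue, then the bundle is big and $X$ is Moishezon.
* **(T6)** [BCHM, Corollary 1.4.6] A Moishezon manifold without rational curves is projective.

## 3. An area estimate

**Proposition 3.1.** *If $\beta\cdot\mu>0$ for all $\mu\in\mathcal M$, there are $c,C>0$ such that every disc satisfies*
$$c\,T(f)\le T_\beta(f)+C\ell(f). \tag{3.1}$$

*Proof.* Otherwise there are discs $f_k$ with $T/k>T_\beta+k\ell$. Since $|T_\beta|\le CT$, we get $\ell=o(T)$ and $\limsup T_\beta/T\le0$. We drop the index $k$.

Put $u=1+|f'|^2$. Split $a=\nabla f'$ into parts $a^\parallel$ and $a^\perp$, parallel and orthogonal to $f'$. By (2.1),
$$\mathcal K:=\Delta\log u=\frac{|a^\perp|^2-H|f'|^4}{u}+\frac{|a^\parallel|^2}{u^2},\qquad \int G\,\mathcal K\,dA\le\ell .$$
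Cauchy–Schwarz then gives
$$\int G\,(1+\mathcal K+|a^\perp|)\,dA=o(T). \tag{3.2}$$

Let $w=\min(e^\ell G^2,G,\ell)$. The circle means of $|f'|^2$ are at most $e^{\ell/2}$, so $\int(G-w)|f'|^2dA\le2$. Also $\int|\partial w|^2w^{-1}dA=4+\ell+\log\ell$. Integration by parts therefore shows that, for Lipschitz $\Phi$,
$$\int G|\Phi|^2dA=O(T)\quad\Longrightarrow\quad\int w\,\partial\Phi\,dA=o(T),\quad\int w\,\bar\partial\Phi\,dA=o(T). \tag{3.3}$$

Push $T^{-1}w|f'|^2dA$ forward to $SX$ by $f'/|f'|$, and average over the circle action. A subsequence converges to a probability measure $\mu$ on $SX$ with $\int\beta\,d\mu\le0$. We show that $\mu$ comes from an element of $\mathcal M$.

*Invariance.* Let $\xi$ be the complex vector field on $SX$ whose value at $v$ is the horizontal lift of the $(1,0)$-vector $v$. For smooth $\psi$ on $SX$ define
$$\tilde\psi(v)=\frac{|v|}{2\pi}\int_0^{2\pi}e^{i\vartheta}\psi(e^{i\vartheta}v/|v|)\,d\vartheta .$$
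Then $\tilde\psi(cv)=\bar c\,\tilde\psi(v)$ for $c\in\mathbb C$, so its vertical $(1,0)$-derivative in the direction $v$ vanishes. Thus
$$\partial\big(\tilde\psi(f')\big)=\frac{|f'|^2}{2\pi}\int_0^{2\pi}(\xi\psi)(e^{i\vartheta}f'/|f'|)\,d\vartheta+O(|a^\perp|).$$
By (3.2) and (3.3), $\int\xi\psi\,d\mu=0$. So the flows of $X_1=\xi+\bar\xi$ and $X_2=i(\xi-\bar\xi)$ preserve $\mu$ and its support.

*Curvature on the support.* Since $|H||f'|^2\le\mathcal K+C$, we have $H=0$ on $\operatorname{supp}\mu$. Put
$$B(v)=v\wedge\Theta(v,\bar v)v,\qquad \Phi=u^{-3}\langle f'\wedge a,B(f')\rangle .$$
Then $|\Phi|^2\le C\mathcal K$. Writing $a^\parallel=a_0f'$, we have
$$\nabla_{\bar z}(f'\wedge a)=-B(f'),\qquad \nabla\big(B(f')\big)=3a_0B(f')+O(|f'|^5+|f'|^3|a^\perp|).$$
The terms of $\bar\partial\Phi$ that contain $a_0$ add up to $3\bar a_0u^{-4}\langle f'\wedge a,B(f')\rangle=O(\mathcal K)$. Hence
$$\bar\partial\Phi=-|B(f'/|f'|)|^2\,|f'|^2+O(1+\mathcal K+|a^\perp|).$$
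By (3.2) and (3.3), $B=0$ on the support. Together with $H=0$, this gives $\Theta(v,\bar v)v=0$ there.

The Chern torsion has no $(1,1)$-part, so $[X_1,X_2]$ is vertical and vanishes wherever $\Theta(v,\bar v)v=0$. On the support, the flow of $X_1$ therefore carries $X_2$ to $X_2$, and the two flows commute. They define a $\mathbb C$-action with $\partial_z=\xi$, whose orbits project to flat lines. So $\mu$ defines an element of $\mathcal M$ with $\beta\cdot\mu\le0$, a contradiction. ∎

## 4. Almost extremal discs

For a Hermitian metric $g$, put $\theta_g=i\partial\bar\partial\log\det g$. Constants $C_g$ depend only on $g$ and $h$.

**Lemma 4.1.** *For every disc $f$ there are holomorphic sections $W_1,\dots,W_n$ of $f^*TX$, smooth on $\overline{\mathbb D}$, with $|W_j|_g\le1$ on the circle and*
$$\log|W_1\wedge\dots\wedge W_n|_g^2(0)\ge-T_{\theta_g}(f)-2n,\qquad \|\nabla W_j\|_4^2\le C_g(1+T)e^{\ell/2}.$$

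*Proof.* Let $V_1,\dots,V_n$ be the frame (T1) for $g$. By Jensen's formula, $\log|V_1\wedge\dots\wedge V_n|_g^2(0)=-T_{\theta_g}(f)$.

Let $u=1+|f'|^2$, let $u_r$ be its restriction to the circle of radius $r$, and let $P_r$ be the Poisson kernel. Define functions on the unit circle by
$$p_r=P_r*u_r,\qquad p^*=\sup_rp_r,\qquad b=\int_0^1p_r\,r\,dr,\qquad \Lambda^2=\int_0^1G(r)\,p_r\,2r\,dr .$$
The function $\Lambda$ is smooth and positive, and $\oint\Lambda^2=1+T$.

*The derivative of the frame.* Let $\mathcal G$ solve $-\Delta\mathcal G=u$ with zero boundary values. Then $\partial_r\mathcal G=-4b$ on the circle. If $V=\sum c_jV_j$ with constants satisfying $\sum|c_j|^2=1$, then $\Delta\log|V|_g^2\ge-C_gu$. So $\log|V|_g^2\le C_g\mathcal G$, with equality on the circle.

It follows that the radial derivative of the Gram matrix of the $V_j$ is at least $-C_gb$ on the circle. Its trace is $O(b)$, because the logarithm of the Gram determinant is $O(\mathcal G)$. The whole radial derivative is therefore $O(b)$, and the angular derivative is zero. Allowing for the difference between the connections of $g$ and $h$, we obtain
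$$|\nabla V_j|\le C_g(b+|f'|)\quad\text{on the circle}. \tag{4.1}$$

*Bounds for $b$ and $\Lambda$.* Splitting the integral at $r=1-\delta$ gives $b\le\delta p^*+\Lambda^2/(4\delta)$ for all $\delta>0$. Thus $b\le\Lambda\sqrt{p^*}$. Since $u$ is subharmonic, $p_r\le P_{r^2}*u_1$. The Hardy–Littlewood maximal theorem gives
$$\|b/\Lambda\|_4^2\le\|p^*\|_2\le C\|u\|_2\le Ce^{\ell/2}. \tag{4.2}$$

By (2.1), $|\partial u|^2\le u\Delta u$. By Cauchy–Schwarz, the angular derivative $\dot\Lambda$ therefore satisfies
$$\dot\Lambda^2\le\int_0^1G(r)\,P_r*(\Delta u)_r\,2r\,dr .$$
Let $\psi\ge0$ be harmonic and smooth on $\overline{\mathbb D}$. Then
$$\oint\dot\Lambda^2\psi\le\int G\,\psi\Delta u\,dA\le\oint\psi u+2\int G\,|\partial\psi||\partial u|\,dA\le2\|\psi\|_2\|u\|_2 .$$
The last step uses $2|\partial v|^2\le\Delta(v^2)$ for $v=\psi$ and $v=u$. By duality,
$$\|\dot\Lambda\|_4^2\le Ce^{\ell/2}. \tag{4.3}$$

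*The sections.* Let $\phi$ be the outer function with boundary modulus $\exp(-\Lambda/\sqrt{1+T})$. Then $|\phi|\le1$ and $|\phi(0)|\ge e^{-1}$. On the circle, $|\phi|\Lambda\le\sqrt{1+T}$. By M. Riesz's theorem, $\|\phi'\|_4\le C\|\dot\Lambda\|_4$. By (4.1)–(4.3), the sections $W_j=\phi V_j$ have the required properties. ∎

**Lemma 4.2.** *Let $\alpha\le g$ be a smooth closed real $(1,1)$-form, let $\delta,\varepsilon>0$, and put*
$$J(f)=\delta|f'(0)|^2-T_\alpha(f)-\varepsilon\ell(f)^2 .$$
*Consider either all discs or all discs with a given centre. Assume that, in this class, $J\to-\infty$ as $\ell\to\infty$. Then some disc $f$ in the class satisfies $J(f)\ge\sup J-\varepsilon$ and*
$$\log\frac{\det h}{\det g}(f(0))-T_{\theta_g}(f)\le C(n,\delta)+n\log\big(1+C_g\,\varepsilon\ell(1+T)\big). \tag{4.4}$$

*Proof.* Take a maximizing sequence $f_k$. Then $\ell(f_k)$ is bounded, so subharmonicity gives $|f_k'(z)|\le C(1-|z|)^{-1/4}$. Thus the $f_k$ are uniformly Hölder, and we may assume that they converge uniformly on $\overline{\mathbb D}$. Use the coordinates (T2) around the graph of the limit.

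Let $W=W_j$ be one of the sections of Lemma 4.1 for $f_k$. In these coordinates set
$$F(z,s)=f_k(z)+s\,zW(z).$$
By the maximum principle, $W$ is bounded uniformly in $k$. So $F(\cdot,s)$ is a disc with centre $f_k(0)$ for $|s|\le s_0$, with $s_0$ independent of $k$. We compute $\Delta_s$ of the three terms of $J$.

* Since $\partial_zF(0,s)=f_k'(0)+sW(0)$, the first term contributes $\delta|W(0)|^2$.
* Since $\alpha$ is closed, $\Delta_s\alpha(\partial_zF)=\Delta_z\alpha(\partial_sF)$. Hence $\Delta_sT_\alpha=\oint\alpha(\partial_sF)$, which is at most $1$ at $s=0$.
* At $s=0$ we have $\nabla_s\partial_zF=\nabla(zW)+\operatorname{Tor}(zW,f_k')$. Lemma 4.1 and Hölder's inequality give $|\partial_se^\ell|\le C_g\sqrt{1+T}\,e^\ell$ and $\Delta_se^\ell\le C_g(1+T)e^\ell$. Hence $\Delta_s(\ell^2)\le C_g\,\ell(1+T)$.

Since $f_k'$ and $W'$ are bounded in $L^4$ of the circle, $\Delta_sJ(F(\cdot,s))$ is Lipschitz in $s$, uniformly in $k$. Also $J(F(\cdot,s))\le J(f_k)+o(1)$. Averaging over small circles in $s$ gives $\limsup_k\Delta_sJ|_{s=0}\le0$.

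Summing over $j$, we obtain for large $k$
$$\delta\sum_j|W_j(0)|^2\le n+1+C_g\,\varepsilon\ell(1+T).$$
Now (4.4) follows from $\sum|W_j|^2\ge n|W_1\wedge\dots\wedge W_n|^{2/n}$ and Lemma 4.1. ∎

## 5. Proof of Theorem B

Put $\beta=\theta+\chi$. For smooth $v$, invariance gives $(i\partial\bar\partial v)\cdot\mu=\Delta_z\int v(\gamma(z))\,d\mu=0$. So ampleness implies $\beta\cdot\mu>0$.

Conversely, assume this positivity. Then (3.1) holds. Put $\delta=c/64$ and $f_r(z)=f(rz)$.

**Step 1.** *For every disc $f$ there is $r\in[\frac14,\frac12]$ with*
$$T_\beta(f_r)\ge2\delta|f'(0)|^2-C. \tag{5.1}$$

The function $t(r)=T(f_r)$ is increasing, and $t(1/4)\ge|f'(0)|^2/16$. If $t(1/4)\le8$, take $r=1/4$.

Otherwise we use Borel's growth argument. Put $r_0=1/4$ and $r_{j+1}=r_j+1/t(r_j)$. Stop at the first $j$ with $t(r_{j+1})\le2t(r_j)$. Until then $t$ doubles at each step, so the process stops, and $r_{j+1}\le1/2$.

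Take $r=r_j$. The sub-mean value inequality gives $|f'|^2\le Ct(r)^4$ on $|z|=r$. So $\ell(f_r)\le C\log t(r)$, and (3.1) gives $T_\beta(f_r)\ge\frac c2t(r)-C$. This implies (5.1).

**Step 2.** *There is $C_0$ such that every disc satisfies*
$$\delta|f'(0)|^2\le T_\beta(f)+C_0. \tag{5.2}$$

Apply Lemma 4.2 to all discs, with $\alpha=\beta$, with $g$ a large constant multiple of $h$, and with $0<\varepsilon\le1$. Its hypothesis holds because (3.1) gives $J\le-\frac c2T+C\ell-\varepsilon\ell^2$.

Let $f$ be the resulting disc. Comparison with a constant disc gives $J(f)\ge-2$, hence $T\le C\ell$. Since $\theta_g=\theta\le\beta$, (4.4) gives
$$-T_\beta(f)\le C+n\log(1+C\varepsilon\ell^2).$$

Take $r$ from Step 1. For $|a|=r$ put $f^a(z)=f\big(\frac{z+a}{1+\bar az}\big)$. Then $\ell(f^a)\le\ell(f)+C$. The mean over $a$ of the Green function with pole $a$ is $\min(G,\log r^{-2})$. So the mean of $T_\beta(f^a)$ is $T_\beta(f)-T_\beta(f_r)$. Averaging the inequality $J(f^a)\le J(f)+\varepsilon$ gives
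$$T_\beta(f_r)\le\delta|f'(0)|^2+C\varepsilon\ell .$$
With (5.1) this yields $\delta|f'(0)|^2\le C+C\varepsilon\ell$. Setting $y=\sqrt\varepsilon\,\ell$, we conclude that
$$\sup J\le C+Cy+n\log(1+Cy^2)-y^2\le C_0,$$
with $C_0$ independent of $\varepsilon$. Letting $\varepsilon\to0$ proves (5.2).

**Step 3.** *Uniformly bounded Monge–Ampère potentials.*

On the total space of $(K_X\otimes L)^{-1}$ minus its zero section, $\varphi=\log|\cdot|^2$ satisfies $i\partial\bar\partial\varphi=\beta$. Discs lift to this space. So the envelope (T3) of $\varphi$ is $\varphi+v$, where
$$v(x)=\inf_{f(0)=x}T_\beta(f)\in[-C_0,0].$$
Thus $\beta+i\partial\bar\partial v\ge0$. By (T4), for $0<t\le1$ there is a smooth $u_t$ with
$$\alpha_t=\beta+i\partial\bar\partial u_t,\qquad g_t=\alpha_t+t\omega>0,\qquad g_t^n=e^{u_t}\omega^n .$$
The maximum principle gives $u_t\le C$. Note that $\theta_{g_t}=\alpha_t-\chi\le\alpha_t$.

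Fix $t$, and let $x$ be a minimum point of $u_t$. Discs centred at $x$ satisfy $T_{\alpha_t}\ge T_\beta$. On these discs consider
$$J_\varepsilon=\tfrac\delta2|f'(0)|^2-T_{\alpha_t}-\varepsilon\ell^2 .$$
By (5.2), $J_0\le\frac12(C_0-T_{\alpha_t})\le C_0$. So Lemma 4.2 applies with $g=g_t$ and gives discs $f_\varepsilon$.

Since $J_\varepsilon(f_\varepsilon)\ge-2$, we have $T_{\alpha_t}(f_\varepsilon)\le C_0+4$. By (3.1), $T(f_\varepsilon)\le C\ell(f_\varepsilon)$. Moreover,
$$\varepsilon\ell(f_\varepsilon)^2\le\sup J_0-\sup J_\varepsilon+\varepsilon\longrightarrow0 .$$
The last term of (4.4) therefore tends to zero as $\varepsilon\to0$. We obtain
$$-u_t(x)\le C_0+4+C(n,\delta/2).$$
Hence $|u_t|\le C$, uniformly in $t$.

**Step 4.** *Ampleness.*

Step 3 gives $\int g_t^n\ge c'>0$. The Chern–Levine–Nirenberg inequality, applied in coordinate balls, gives $\int g_t^{n-1}\wedge\omega\le C$. Let $X_t$ be the set where $\alpha_t$ has at most one negative eigenvalue. Diagonalizing $\omega$ with respect to $g_t$ shows that
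$$\mathbf 1_{X_t}\,\alpha_t^n\ge g_t^n-nt\,g_t^{n-1}\wedge\omega .$$
For small $t$, (T5) shows that $K_X+L$ is big. By (T6), $X$ is projective.

Write $K_X+L\sim_{\mathbb Q}A+E$ with $A$ ample and $E$ effective. For small rational $\epsilon>0$ the pair $(X,\epsilon E)$ is klt. As $X$ has no rational curves, the cone theorem shows that $K_X+\epsilon E$ is nef. Therefore
$$(1+\epsilon)(K_X+L)\sim_{\mathbb Q}(K_X+\epsilon E)+L+\epsilon A$$
is ample. ∎

## 6. Proof of Theorem C

All sections in this section are holomorphic unless stated otherwise. The bundles $\gamma^*TX$, for $\gamma\in\mathcal F$, have uniformly bounded geometry. In particular, Cauchy estimates hold on unit discs with uniform constants.

### 6.1 The second variation

For a zero $v\in S_xX$ of $H$ and $w\in T_xX$, let $\lambda_v(w)$ be the minimum of the Levi form at $v$ of the function $-H|\cdot|^4$ on $TX$, taken over all $(1,0)$-vectors that project to $w$. This is a semipositive Hermitian form in $w$, upper semicontinuous in $v$. The real Hessian of $-H|\cdot|^4$ at $v$ is semipositive, so **$\lambda_v=0$ implies that $v$ is degenerate**.

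Fix $\gamma\in\mathcal F$ and write $\lambda=\lambda_{\gamma'}$. A local section $W$ of $\gamma^*TX$ equals $\partial_sF|_{s=0}$ for a local holomorphic family with $F(z,0)=\gamma(z)$. Put
$$q(W)=\Delta_s|\partial_zF|^2\big|_{s=0}=|DW|^2-\langle\Theta(W,\bar W)\gamma',\gamma'\rangle,$$
where $DW=\nabla W+\operatorname{Tor}(W,\gamma')$. For holomorphic $\phi$, the associated sesquilinear form satisfies
$$q(\phi W,U)=\phi\,q(W,U)+\phi'\langle W,DU\rangle .$$
Both terms of $\Delta_z|\partial_zF|^2$ in (2.1) are nonnegative and vanish at $s=0$. Applying $\Delta_s$ gives
$$\Delta q(W)\ge\lambda(W)\ge0. \tag{6.1}$$

Call $U$ a *Jacobi field* if $\Delta q(U)\equiv0$. By Cauchy–Schwarz, $\Delta q(\phi W,U)=0$ for all $\phi$ and $W$. Reading off the coefficients of $\phi''$ and $\phi'$ shows that
$$\langle W,DU\rangle\ \text{ and }\ q(W,U)\ \text{ are holomorphic whenever $U$ is a Jacobi field.} \tag{6.2}$$

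### 6.2 Removing the flat directions

Let $\mathcal P_\gamma$ be the vector space of bounded entire sections $U$ such that both $U$ and $zU$ are Jacobi fields. Let $U_1,U_2\in\mathcal P_\gamma$. By (6.2), the functions $q(U_1,U_2)$, $q(zU_1,U_2)$ and $q(zU_1,zU_2)$ are both holomorphic and antiholomorphic, hence constant. Expanding them, and using that $U_i$ and $DU_i$ are bounded, gives in turn
$$q(U_1,U_2)=0,\qquad\langle U_1,DU_2\rangle=0,\qquad\langle U_1,U_2\rangle\text{ is constant}.$$

So $\mathcal P_\gamma$ has a pointwise orthonormal basis $U_1,\dots,U_k$. Let $N$ be the quotient of $\gamma^*TX$ by their span, with the quotient metric. It has uniformly bounded geometry, and $\lambda$ descends to it by (6.1). Every frame $V$ of $N$ satisfies
$$\Delta\log|V_1\wedge\dots\wedge V_{n-k}|^2=\theta(\gamma'). \tag{6.3}$$
If $N=0$, then $\lambda$ and $\theta(\gamma')$ vanish, and the estimates below are trivial.

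For a local section $W$ of $\gamma^*TX$, define $\mathbb C^k$-valued functions by
$$a_i=\langle W,U_i\rangle,\quad b_i=\langle DW,U_i\rangle,\quad\sigma_i=\langle W,DU_i\rangle,\quad p_i=q(W,U_i),$$
$$\tau=b-\partial a,\qquad\nu=\sigma'-p .$$
Applying (6.2) to $U_i$ and $zU_i$ shows that $\sigma$, $p$ and $\nu$ are holomorphic, and that
$$\bar\partial a=-\sigma,\qquad\bar\partial b=-p,\qquad\bar\partial\tau=\nu. \tag{6.4}$$

Adding $\sum\phi_iU_i$ to $W$ adds $\phi$ to $a$, adds $\phi'$ to $b$, and leaves $\sigma$ and $p$ unchanged. It adds
$$2\operatorname{Re}(p\cdot\bar\phi+b\cdot\overline{\phi'})+|\phi'|^2 \tag{6.5}$$
to $q(W)$. The quantities $\sigma,\tau,\nu$ are linear over holomorphic functions, so they are uniformly bounded bundle maps $N\to\mathbb C^k$. Also
$$\hat q=q-|b|^2-2\operatorname{Re}(p\cdot\bar a)+|\tau|^2$$
descends to a uniformly bounded Hermitian form on 1-jets of sections $V$ of $N$. At a zero of $V$ it equals $|\nabla V|^2$. Hence $\hat q(V)\ge-C|V|^2$, and
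$$\hat q(\phi V)=|\phi'|^2|V|^2+2\operatorname{Re}\big(\phi'\bar\phi\,\zeta(V)\big)+|\phi|^2\hat q(V) \tag{6.6}$$
for a function $\zeta(V)$ of the 1-jet of $V$.

**Lemma 6.1.** $\ \Delta\hat q(V)\ge\lambda(V)+2\operatorname{Re}\big(\sigma(V)''\cdot\overline{\tau(V)}\big).$

*Proof.* Lift $V$ locally to $W$. By (6.4), the Laplacian of (6.5) is $2\operatorname{Re}(\partial b\cdot\overline{\phi''})+|\phi''|^2$. Choose $\phi''=-\partial b$ at the point in question. Then (6.1) gives $\Delta q(W)\ge\lambda+|\partial b|^2$. Again by (6.4),
$$\begin{aligned}
\Delta|b|^2&=|\partial b|^2+|p|^2-2\operatorname{Re}(p'\cdot\bar b),\\
\Delta(p\cdot\bar a)&=p'\cdot\overline{\partial a}-p\cdot\overline{\sigma'},\\
\Delta|\tau|^2&=|\partial\tau|^2+|\nu|^2+2\operatorname{Re}(\nu'\cdot\bar\tau).
\end{aligned}$$
Combining these and using $\nu=\sigma'-p$ gives
$$\Delta\hat q\ge\lambda+|\sigma'|^2+|\partial\tau|^2+2\operatorname{Re}(\sigma''\cdot\bar\tau).\qquad∎$$

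### 6.3 Frames on large discs

Let $\Omega\subset\mathbb C$ be a round disc of radius $R$ and centre $z_0$. To control the error term in Lemma 6.1, we use the auxiliary metric
$$|V|_R^2=|V|^2+R|\sigma(V)|^2+R|\nu(V)|^2$$
on $N$. Let $V=(V_j)$ be the frame (T1) over $\Omega$ for this metric. Put
$$m=\sum|V_j|^2,\quad Q=\sum\hat q(V_j),\quad\zeta=\sum\zeta(V_j),\quad\lambda(V)=\sum\lambda(V_j).$$
Fix $\eta\in(0,1)$, and put $M=m+R^\eta$, $u=\log M$ and $\hat\zeta=\zeta/M$. Since the curvature of $N$ is bounded, $\Delta\log m\ge-C$ and $\Delta u\ge-C$.

**Lemma 6.2.** *As $R\to\infty$, uniformly in $\gamma$ and $z_0$, we have $m\le R^3$ on $\Omega$. On the concentric disc $\frac12\Omega$,*
$$\int_{\frac12\Omega}\Big(|\partial u|^2+|\hat\zeta|^2+\frac{|Q|}M\Big)dA=o(R^2),\qquad\int_{\frac12\Omega}\frac{\lambda(V)}M\,dA\le C. \tag{6.7}$$

*Proof.* Let $t$ be the distance to $\partial\Omega$. The maximum principle gives $|\sigma(V_j)|,|\nu(V_j)|\le R^{-1/2}$. Since $\tau-\overline{(z-z_0)}\,\nu$ is holomorphic, it also gives $|\tau(V_j)|\le CR^{1/2}$. By Cauchy's estimates and Lemma 6.1, for any $z_1\in\Omega$,
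$$\Delta Q\ge\lambda(V)-Ct^{-2},\qquad\Delta\sum_j\hat q\big((z-z_1)V_j\big)\ge-CR^2t^{-2}. \tag{6.8}$$

*Upper bounds.* Put $A=1+\sup_{t\le2}m$. On $\{t=1\}$, the two functions in (6.8) are at most $CA$ and $CR^2A$ respectively. The barrier $\log(R^2-|z-z_0|^2)$ has Laplacian at most $-1/(4t^2)$. Apply the maximum principle on $\{t\ge1\}$, and evaluate the second function at $z_1$. This gives
$$Q\le C(A+\log R),\qquad m\le CR^2(A+\log R)\qquad\text{on }\{t\ge1\}.$$

Now put $d=\sqrt{\log R}$. We have $\Delta\log m\ge-C$, and $m\le n$ on $\partial\Omega$. On the annulus $0\le t\le d$, the maximum principle gives
$$\log m\le C+Cdt+\frac{2t}{d}(\log A+C\log R).$$
Taking the supremum over $t\le2$ yields $\log A\le C\sqrt{\log R}$. So for large $R$ we have $m\le R^3$ on $\Omega$ and $Q\le R^{\eta/2}$ on $\{t\ge1\}$.

*The first integral.* Apply Lemma 6.1 to $\phi V_j$ at a point where $\phi=0$, $\phi'=1$ and $\phi''=c$. The term containing $\tau$ vanishes there. By (6.6),
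$$|c|^2m+2\operatorname{Re}\big(c(\bar\partial m+\zeta)\big)+\Delta m+2\operatorname{Re}\partial\zeta+Q\ge0 .$$
This remains true with $M$ in place of $m$. Minimize over $c$ and divide by $M$ to get $|\hat\zeta|^2\le\Delta u+2\operatorname{Re}\partial\hat\zeta+Q/M$. On $\{t\ge1\}$ it follows that
$$|\hat\zeta|^2+|Q|/M\le\Delta u+2\operatorname{Re}\partial\hat\zeta+2R^{-\eta/2}.$$

Let $\rho$ be a cutoff equal to $1$ on $\frac12\Omega$, supported in $\frac34\Omega$, with $|\partial\rho|\le C/R$. Multiply by $\rho^2u$ and integrate by parts:
$$\int\rho^2\Big(u|\hat\zeta|^2+u\frac{|Q|}M+|\partial u|^2-2|\hat\zeta||\partial u|\Big)\le\int\Big(4\rho|\partial\rho|\,u\,(|\partial u|+|\hat\zeta|)+2R^{-\eta/2}\rho^2u\Big).$$
Since $\eta\log R\le u\le4\log R$, the cross terms can be absorbed. The first integral in (6.7) is therefore $O(\log^2R+R^{2-\eta/2}\log R)$.

*The second integral.* On $\frac34\Omega$, the function $Y=R^\eta-Q$ satisfies $1\le Y\le CM$ and $-\Delta Y\ge\lambda(V)-CR^{-2}$. Integration by parts gives $\int\rho^2(-\Delta Y)/Y\le\int|\partial\rho|^2\le C$, and the bound follows. ∎

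### 6.4 Averaging

Choose $\gamma$ according to $\mu$, and independently choose $y$ uniformly in $\{|y|<1/4\}$. Use the frame above on the disc of radius $R$ centred at $Ry$.

All quantities are measurable. Indeed, sections in $\mathcal P_\gamma$ have constant norm, and their defining conditions are closed. So $\dim\mathcal P_\gamma$ is upper semicontinuous, and the construction is continuous on each of its level sets.

By translation invariance and (6.7), for each fixed $r$,
$$\mathbb E\int_{|z|<r}\Big(|\partial u|^2+|\hat\zeta|^2+\frac{|Q|}M\Big)dA\to0,\qquad\mathbb E\,\frac{\lambda(V)}{M}(0)\le CR^{-2}. \tag{6.9}$$

**Lemma 6.3.** *For every $\eta\in(0,1)$, $\ \mathbb P\big(m(0)\ge R^\eta\big)\to0$.*

*Proof.* Suppose not. Pass to a subsequence along which the integrals in (6.9) tend to zero almost surely. We then find one pair $(\gamma,y)$ and radii $R\to\infty$ for which $m(0)\ge R^\eta$ and these integrals tend to zero for every $r$.

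Let $\log c_R$ be the mean of $u$ on $\mathbb D$, so that $c_R\ge R^\eta$. By the Poincaré inequality, $u-\log c_R\to0$ in $L^2_{\rm loc}$. Since $\Delta u\ge-C$, these functions are locally uniformly bounded above. Along a subsequence, $V/\sqrt{c_R}$ therefore converges to a tuple $V^\infty$ of entire sections of $N$, and $R^\eta/c_R\to c_\infty$.

In the limit,
$$m^\infty+c_\infty\equiv1,\qquad m^\infty(0)\ge c_\infty,\qquad Q^\infty=\zeta^\infty=0,\qquad\sigma(V_j^\infty)=0 .$$
In particular, $m^\infty$ is a positive constant.

Let $W_j$ be the lift of $V_j^\infty$ orthogonal to all the $U_i$. It is bounded. It is also holomorphic: any local holomorphic lift has $\bar\partial a=-\sigma=0$, and we subtract $\sum a_iU_i$ from it.

For holomorphic multiples of $W_j$ we have $a=0$ and $b=\tau$, so $\hat q=q$. By (6.6),
$$\sum q(W_j)=0,\qquad\sum q(zW_j)=m^\infty .$$
Both sums are constant. By (6.1), every $W_j$ and every $zW_j$ is a Jacobi field. So $W_j\in\mathcal P_\gamma$ and $V^\infty=0$, a contradiction. ∎

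We can now finish the proof. Put
$$\mathcal L=\log|V_1\wedge\dots\wedge V_{n-k}|_R^2 ,$$
which vanishes on $\partial\Omega$. It differs from the logarithm in (6.3) by the logarithm of the determinant ratio of the two metrics. For fixed $R$, that difference is a bounded function of the translate of $\gamma$, so its $\mu$-mean does not depend on $z$. Green's formula and (6.3) therefore give
$$\mathbb E\,\mathcal L(0)=-R^2\,\mathbb E(1-|y|^2)\;\theta\cdot\mu .$$
Since $|V_j|_R^2\le m+2$, Lemma 6.2 gives $\mathcal L\le C\log R$. Hence $\theta\cdot\mu\ge0$.

Suppose $\theta\cdot\mu=0$, so that $\mathbb E\,\mathcal L(0)=0$. Lemma 6.3, applied for all $\eta$, gives $\mathbb E\,\mathcal L(0)^+=o(\log R)$. Consequently $\mathbb E|\mathcal L(0)|=o(\log R)$.

Consider the Gram matrix of $V(0)$ for $|\cdot|_R$. For each $\eta$, with probability tending to one, its determinant is at least $R^{-\eta}$ and its trace is at most $2R^\eta$. So with probability tending to one, its least eigenvalue is at least $R^{-1/4}$.

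By (6.9) and Lemma 6.3 with $\eta=1/4$, we also have $\lambda(V)(0)\le R^{-3/2}$ with probability tending to one.

On these events, let $w$ be a unit vector in the fibre $N_0$. Then $|w|_R^2\le CR$, so $w=\sum c_jV_j(0)$ with $\sum|c_j|^2\le CR^{5/4}$. Hence $\lambda(w)\le CR^{-1/4}$. Since $\lambda$ does not depend on $R$, we conclude that $\lambda_{\gamma'(0)}=0$ almost surely. This proves Theorem C. ∎

## 7. Proof of Theorem A, and an example

**Part 1.** Suppose $K_X$ is not ample. By Theorem B with $L$ trivial and by Theorem C, some $\mu\in\mathcal M$ has $\gamma'(0)$ degenerate almost surely. By invariance and Fubini's theorem, there is a flat line $\gamma$ with $\gamma'(z)$ degenerate for almost every $z$. Since $\gamma$ is an immersion, $\Sigma$ has positive two-dimensional Hausdorff measure.

**Part 2.** Let $\chi$ be the given curvature form, and let $\mu\in\mathcal M$. By Theorem C, either $\theta\cdot\mu>0$, or $\theta\cdot\mu=0$ and $\chi\cdot\mu>0$. In both cases $(\theta+\chi)\cdot\mu>0$, so $X$ is projective by Theorem B. It has no rational curves, so $K_X$ is nef by Mori's theorem. The last assertion is now Wan's theorem [Wa, Theorem 1.1]: a compact Kähler manifold with a Hermitian metric of quasi-negative $H$ has ample canonical bundle. ∎

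**Example: $\Sigma=\emptyset$ on a non-hyperbolic manifold.** Take an abelian sixfold containing an elliptic curve $E$. Let $X=\{s=0\}$, with $s=(s_1,\dots,s_4)$, be the intersection of four general hypersurfaces of high degree containing $E$. This is a smooth surface.

The metric induced by a flat metric has $H(v)=-|\mathrm{II}(v,v)|^2$, where $\mathrm{II}$ is the second fundamental form. In linear coordinates, the zeros of $H$ are given by
$$s=ds(v)=d^2s(v,v)=0 .$$
Off $E$ these are 12 independent conditions on the 11 parameters $(x,[v])$. On $E$, with $v$ not tangent to $E$, they are 8 conditions on 6 parameters. So the zeros of $H$ are exactly the unit tangent vectors of $E$.

Write $E=\{y=0\}$ and $s=a(z)y+O(|y|^2)$. The transverse part $(y,w)\in\mathbb C^5\times\mathbb C^5$ of a vector in the kernel of the Hessian satisfies
$$ay=0,\qquad aw+a'y=0,\qquad 2a'w+a''y=0 .$$
For $y\ne0$ these are 12 conditions on the 10 parameters $(z,[y:w])$. For $y=0\ne w$ they are 8 conditions on 5 parameters. So for general $s$ there is no nonzero solution, and $\kappa$ is comparable to $\operatorname{dist}(\cdot,E)^2$. Thus $\Sigma=\emptyset$, although $X$ contains an elliptic curve.
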